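\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\CT}{CT}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}
\newcommand{\ek}{\varepsilon_k}
\newcommand{\sm}{\mathsf{m}}

\begin{document}
\title[Degrees in big quantum K-theory]{Degrees of curves in the big quantum K-theory of homogeneous spaces}
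\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a homogeneous space. Li and Mihalcea found a vanishing criterion for the quantum K-theoretic structure constants of $X$ in the degree of a line. We extend it to every parabolic, every degree and any number $n$ of inputs, that is, to the big equivariant quantum K-theory ring, and we prove a converse. For the complete flag manifolds of type $A$, a degree $d\neq 0$ occurs with $n$ inputs if and only if $(\beta,d)\le (n-1)\hgt(\beta)+1$ for all positive roots $\beta$. For every simply laced $G/B$ we find the largest degree occurring with $n$ inputs, and we determine up to $1$ the number of inputs a given degree needs. The proofs use Hecke modifications and periods of logarithmic forms on spaces of stable maps.
\end{abstract}

\maketitle

\section{Introduction}
Fix a simple, simply connected complex Lie group $G$, with a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$, and put $X=G/P$. The ring $K_T(X)$ has a basis of Schubert classes $\cO^u$, $u\in W^P$, over $\Lambda=K_T(pt)$. Givental and Lee \cite{givental:wdvv,lee} deformed it into the \emph{big equivariant quantum K-theory ring}, whose product depends on quantum parameters $q$ and on one variable $t_u$ for each Schubert class:
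\begin{equation}\label{E:big}
\cO^{u_1}\circ\cO^{u_2}=\sum_{n\ge2}\ \sum_{u_3,\dots,u_n,w,d} N_{u_1,\dots,u_n}^{w,d}\,\frac{t_{u_3}\cdots t_{u_n}}{(n-2)!}\,q^d\,\cO^w .
\end{equation}
The constants $N_{u_1,\dots,u_n}^{w,d}\in\Lambda$ are symmetric in the \emph{inputs} $u_1,\dots,u_n$; see \S\ref{ss:big}. Those with $n=2$ are the structure constants of the small ring. We say that a degree $d$ \emph{occurs with $n$ inputs} if some $N_{u_1,\dots,u_n}^{w,d}$ is nonzero. Our objective is to find out which degrees occur.

The starting point is the main theorem of Li and Mihalcea \cite[Thm.~1.1]{li.mihalcea}. It treats $n=2$ and the class $d=\ek$ of a simple coroot, for $P$ \emph{$k$-free}, meaning that no simple root of $P$ is adjacent to $\alpha_k$. It gives ``quantum $=$ classical'' formulas, a positivity property, and a vanishing criterion: $N_{u,v}^{w,\ek}=0$ unless both $u$ and $v$ have a descent at $k$. Buch, Chen and Xu \cite{bcx} extended the formula for Gromov-Witten invariants of lines to any number of marked points. Positivity in the small ring is now known in all degrees, by Yang \cite{yang} for $G/B$ and by Buch, Chaput, Mihalcea and Perrin \cite{bcmp:pos} for all $G/P$.

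On the side of vanishing, Leung and Li \cite{leung.li} proved inequalities indexed by the simple roots in the small quantum cohomology of $G/B$. The small quantum K-theory ring involves only finitely many degrees \cite{bcmp:fin,act,kato:loop,kato:partial}, and the big ring of $G/B$ can be computed recursively by the method of \cite{imt}. We are not aware of an earlier determination of the degrees which occur in the big ring.

\subsection{Statement of results}
For $w\in W$ and a positive root $\beta$, set $\iota_w(\beta)=1$ if $w\beta<0$ and $\iota_w(\beta)=0$ otherwise. Let $\nu(u)$ be the sum of the fundamental coweights $\omega_k^\vee$ over the descents of $u$, i.e.\ over those $k$ with $\ell(us_k)<\ell(u)$.

\begin{thm}\label{T:vanishing}
Let $X=G/P$ be arbitrary, and suppose that $N_{u_1,\dots,u_n}^{w,d}\neq0$. Then there are a lift $\wt d$ of $d$ to the coroot lattice and an element $v\in u_1W_P$ such that
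\begin{equation}\label{E:ineq}
(\beta,\wt d)+\iota_w(\beta)\ \le\ \iota_v(\beta)+\sum_{a=2}^n(\beta,\nu(u_a))\qquad\text{for all }\beta\in R^+\setminus R_P^+ .
\end{equation}
\end{thm}

If $P$ is $k$-free, $n=2$, $d=\ek$ and $\beta=\alpha_k$, then the left side is at least $2$, so $u_1$ and $u_2$ both have a descent at $k$. This is the criterion of \cite{li.mihalcea}. For $P=B$, $n=2$ and simple $\beta$, (\ref{E:ineq}) is the K-theoretic form of the inequality of \cite{leung.li}.

For $X=G/B$, the theorem shows that a degree occurring with $n$ inputs satisfies
\begin{equation}\label{E:polytope}
(\beta,d)\le(n-1)\hgt(\beta)+1\qquad\text{for all }\beta\in R^+,
\end{equation}
where $\hgt$ is the height. Our main result is a converse. Let $\rho$ be the sum of the fundamental weights. We call a weight $\mu$ \emph{minuscule} if $|(\mu,\beta^\vee)|\le1$ for all roots $\beta$; zero and non-dominant weights are allowed. In simply laced types we identify roots with coroots.

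\begin{thm}\label{T:main}
Let $G$ be simply laced, $X=G/B$, $n\ge2$, and let $d\ne0$ be a degree.

(a) If $G=\SL_{r+1}$, then $d$ occurs with $n$ inputs if and only if it satisfies (\ref{E:polytope}).

(b) In general, $d$ occurs with $n$ inputs whenever $(n-1)\rho+\mu-d$ is dominant for some minuscule weight $\mu$. In this case even a non-equivariant structure constant is nonzero.

(c) Let $m=\max_i(\alpha_i,d)$. Then $d$ occurs with $n$ inputs for every $n>m$ and for no $n<m$.

(d) Among the degrees occurring with $n$ inputs there is a largest one. It is $(n-1)\rho+\varpi$, where $\varpi$ is the dominant minuscule weight for which this sum lies in the root lattice.
\end{thm}

These statements are not formal consequences of facts about the small ring. For instance, on $\P^2$ the small quantum cube of a point is $q^2$, yet degree $2$ does not occur with three inputs (Rmk.~\ref{R:conic}). In types $D$ and $E$ we fall short of the equivalence in (a): some degrees with $m=n$ remain undecided (Rmk.~\ref{R:open}).

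Both theorems are proved by studying logarithmic differential forms. Let $D$ be the boundary divisor of $\Mb_{0,n+1}(X,d)$ which separates the first two inputs from the output. As in \cite{bcmp:pos,yang}, the Kawamata-Viehweg theorem relates the structure constants to forms with logarithmic poles along $D$ on Gromov-Witten varieties. When (\ref{E:ineq}) fails, we use Hecke modifications to cover these varieties by affine lines which avoid the poles, so there are no such forms (\S\ref{s:vanishing}).

For Thm.~\ref{T:main} we must produce a form. If $n=2$ this is a computation of the canonical class, and the main work concerns $n\ge3$. There we write down a rational form with too many poles, whose iterated residue along a chain of boundary divisors is logarithmic. A study of its periods shows that this residue comes from a cohomology class on the complement of $D$, and mixed Hodge theory then supplies the form (\S\ref{s:forms}). The chain is found by an optimization on the root lattice (\S\ref{s:chains}).

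\section{Preliminaries}
In this section we fix notation and collect the general tools.

\subsection{Lie data and Schubert classes}
Let $R\supset R^+\supset\Delta=\{\alpha_1,\dots,\alpha_r\}$ be the roots, the positive roots and the simple roots. Let $W$ be the Weyl group, $(-,-)$ an invariant inner product, $\omega_i$ the fundamental weights, and $x_\beta:\C\to G$ the root subgroups. A subscript $P$ refers to the Levi subgroup of $P$, and $W^P$ is the set of minimal length representatives of $W/W_P$. A \emph{degree} is an effective class in $H_2(X;\Z)=\Z\Delta^\vee/\Z\Delta_P^\vee$, and $e\le d$ means that $d-e$ is effective. We write $[j]=\{1,\dots,j\}$.

For $w\in W^P$, let $X(w)$ and $Y(w)$ be the closures of the cells $X(w)^o=BwP/P$ and $Y(w)^o=B^-wP/P$. Then $\cO^w=[\cO_{Y(w)}]$, and the dual basis for the Euler pairing consists of the classes $\xi_w=[\cO_{X(w)}(-\partial X(w))]$. Let $\wt Y(w)$ and $\wt X(w)$ be Bott-Samelson resolutions. The preimage $E\subset\wt X(w)$ of $\partial X(w)$ is a normal crossing divisor. The sheaves $\cO_{\wt Y(w)}$ and $\cO_{\wt X(w)}(-E)$ push forward to $\cO^w$ and $\xi_w$ in K-theory; see \cite[Lemma 5.1]{bcmp:pos}.

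\subsection{Stable maps and the big product}\label{ss:big}
Let $n\ge2$, and let $M=\Mb_{0,n+1}(X,d)$ be the stack of stable maps with markings $p_0,\dots,p_n$. It is smooth and proper, with projective coarse space and normal crossing boundary \cite{fp}. By homogeneity, $\ev_0$ is a locally trivial fibration compatible with the boundary.

For $S\subset[n]$ and $0\le e\le d$, let $D_{S,e}$ be the divisor of maps having a node such that the side away from $p_0$ carries the markings $S$ and the degree $e$. Here $(S,e)\neq([n],d)$, and $e\ne0$ if $|S|\le1$. Put
\[ D=\sum_{S\supset\{1,2\}}\ \sum_e D_{S,e}. \]
The line bundle $\cO(D)$ is the cotangent line at $p_0$.

On a smooth domain we use the coordinate $z$ for which $p_0,p_1,p_2$ are $\infty,0,1$. The coordinate of $p_a$ extends to a morphism $z_a:M\to\P^1$. For distinct $a,b\in[n]$,
\begin{equation}\label{E:order}
\operatorname{div}(z_a-z_b)=\sum_{S\supset\{a,b\}}\ \sum_e D_{S,e}-D .
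\end{equation}

The K-theoretic Gromov-Witten invariants are $\langle\gamma_0,\dots,\gamma_n\rangle_d=\chi(M,\prod\ev_a^*\gamma_a)$. With $t=\sum t_u\cO^u$, set
\[ (\!(\gamma,\gamma',\gamma'')\!)=\sum_{d,m}\frac{q^d}{m!}\langle\gamma,\gamma',\gamma'',\underbrace{t,\dots,t}_{m}\rangle_d. \]
The big product is defined by $(\!(\gamma\circ\gamma',\gamma'',1)\!)=(\!(\gamma,\gamma',\gamma'')\!)$. Consider the symmetric multilinear operations
\[ \sm_d(\gamma_1,\dots,\gamma_n)=(\ev_0)_*\Bigl(\cO(-D)\cdot\prod_{a=1}^n\ev_a^*\gamma_a\Bigr). \]
The next statement is implicit in \cite{givental:wdvv}; for $n=2$ see \cite[Rmk.~5.3]{bm}.

\begin{prop}\label{P:product}
Equation (\ref{E:big}) holds with $N_{u_1,\dots,u_n}^{w,d}=\chi(X,\sm_d(\cO^{u_1},\dots,\cO^{u_n})\cdot\xi_w)$.
\end{prop}

\begin{proof}
Order the divisors $D_{S,e}$ in $D$ by a total order refining the product order on pairs $(S,e)$. Each of them is a fibre product over $X$ of two spaces of stable maps. The earlier ones cut out on it the divisor $D$ of the factor carrying $S$, with the node in the role of $p_0$. Filtering $\cO_M/\cO(-D)$ accordingly gives
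\[ \langle\gamma_0,\dots,\gamma_n\rangle_d=\chi\bigl(X,\gamma_0\cdot\sm_d(\gamma_1,\dots,\gamma_n)\bigr)+\sum_{(S,e)}\bigl\langle\gamma_0,\sm_e(\gamma_S),\gamma_{[n]\setminus S}\bigr\rangle_{d-e}. \]
Inserting $1$ does not change an invariant, so this is the defining identity of the product, coefficient by coefficient.
\end{proof}

\subsection{Logarithmic forms}\label{ss:log}
By a \emph{pair} $(Z,H)$ we mean a smooth Deligne-Mumford stack $Z$, generically a scheme and with quasi-projective coarse space $\wb Z$, together with a reduced normal crossing divisor $H$. Its \emph{strata} are the components of $Z$ and of intersections of branches of $H$. We write line bundles additively when convenient.

The variety $\wb Z$ has quotient singularities. By \cite[Prop.~5.20]{km}, $(\wb Z,\wb H)$ is log canonical, its log canonical centers are images of strata, and it becomes klt when all coefficients of $\wb H$ are decreased. Sections of $K_Z+H$ are the same as sections of $K_{\wb Z}+\wb H$. They are also the same as top forms on a log resolution of $\wb Z$ with at most simple poles over $\wb H$, and such poles occur only along divisors of discrepancy $-1$. Whenever we use Hodge theory on a pair, we mean on such a resolution, chosen to be an isomorphism where $Z$ is a scheme and $H$ has simple normal crossings.

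\begin{lemma}\label{L:KV}
Let $(Z,H)$ be a pair and $p:\wb Z\to S$ a projective morphism.

(a) Suppose that $\wb H$ is the support of an effective Cartier divisor $A$ which is $p$-nef, and $p$-big on each component. Then $R^ip_*\cO(K_Z+H+L)=0$ for $i>0$ and every $p$-nef line bundle $L$ on $\wb Z$.

(b) Suppose that a general point of each component of $\wb Z$ lies on a nonconstant curve $\A^1\to\wb Z\setminus\wb H$ contained in a fibre of $p$. Then $H^0(Z,K_Z+H)=0$.
\end{lemma}

\begin{proof}
Part (a) is the relative Kawamata-Viehweg theorem \cite[Thm.~1-2-5, Rmk.~1-2-6]{kmm}, applied to the klt pair $(\wb Z,\wb H-\epsilon A)$ and the relatively nef and big divisor $\epsilon A+L$.

In (b), the curves lift to a log resolution and extend to $\P^1$. They form countably many families. Hence each component is dominated by a generically finite map from some $\P^1\times S'$, with $S'$ smooth, under which only $\{\infty\}\times S'$ can map to $\wb H$. A logarithmic form pulls back to a section of $K_{\P^1}(\infty)\boxtimes K_{S'}$, so it is zero.
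\end{proof}

\begin{lemma}\label{L:period}
Let $\Bbbk$ be a finitely generated extension of $\C$. Let $(Z,H)$ be a proper pair over $\Bbbk$, and $z:Z\to\P^1$ a morphism which is dominant on every stratum. Let $\eta$ be a section of $K_Z+H$ over $z^{-1}(\A^1)$. Consider the class $[\eta/dz]$ in the de Rham cohomology of the generic fibre of $Z\setminus H$, with its Gauss-Manin connection. If $f\in\Bbbk(z)$ is killed by every operator in $\Bbbk(z)[\partial_z]$ which kills $[\eta/dz]$, then $f$ is a polynomial.
\end{lemma}

\begin{proof}
After embedding $\Bbbk$ in $\C$ we may assume $\Bbbk=\C$. Replace $Z$ by a log resolution, and $H$ by the sum of the divisors of discrepancy $-1$; all strata remain dominant. By a theorem of Fujino and Fujisawa \cite[Thm.~1.1]{ff}, $z_*\cO(K_{Z/\P^1}+H)$ is the bottom Hodge piece of the upper canonical extension of the Gauss-Manin connection. This is the logarithmic extension whose residues have eigenvalues in $(-1,0]$. Thus $[\eta/dz]$ is a section of this extension over $\A^1$.

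By hypothesis, $[\eta/dz]\mapsto f$ defines a horizontal map from the subconnection generated by $[\eta/dz]$ to the trivial connection. The upper canonical extension is an exact functor, and it sends the trivial connection to $\cO$. Hence $f$ is regular on $\A^1$.
\end{proof}

\section{Gromov-Witten varieties and the vanishing theorem}\label{s:vanishing}
In this section we prove Thm.~\ref{T:vanishing}. Fix $u_1,\dots,u_n,w$ and $d$, and let $U$ be the unipotent radical of $B$. The action maps $U\times\wt Y(u_a)\to X$ are smooth, being open parts of the $G$-equivariant maps $G\times^{B^-}\wt Y(u_a)\to X$. Define the family of Gromov-Witten varieties
\[ Z=M\times_{X^{n+1}}\Bigl(\wt X(w)\times\prod_{a=1}^n\bigl(U\times\wt Y(u_a)\bigr)\Bigr),\qquad p:Z\to U^n, \]
and let $H\subset Z$ be the pull-back of $D+E$. Since $Z$ is smooth over $M\times_X\wt X(w)$, $(Z,H)$ is a pair. The map $p$ is proper, and it is equivariant for the conjugation action of $T$ on $U^n$.

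Let $Z^o\subset Z$ be the open set of those $(f,z_1,\dots,z_n,b_1,\dots,b_n)$ for which $f$ has domain $\P^1$, $f(\infty)\in X(w)^o$ and $f(z_a)\in b_aY(u_a)^o$. It is dense, because the smoothness argument applies equally to the boundary divisors of the $\wt Y(u_a)$.

\subsection{Reduction to logarithmic forms}
Embed $X$ equivariantly in some $\P(V)$, and let $\delta$ be the degree of $d$ in this embedding. By Givental's Main Lemma \cite[\S11]{givental:equiv}, there is a morphism $M\to\P(V[z]_{\le\delta})$ which sends a map with smooth domain to its vector of polynomials. A subcurve contracted by $z$ becomes a base point, of multiplicity equal to its degree. Together with $z_3,\dots,z_n$ we obtain
\[ \Phi:\wb Z\to\P(V[z]_{\le\delta})\times(\P^1)^{n-2}. \]
Let $\theta\in V^*$ be the extremal weight vector whose zero set in $X(w)$ is $\partial X(w)$. Let $A$ be the pull-back by $\Phi$ of the sum of the hyperplanes $\{z_a=\infty\}$ and of the hyperplane where $\theta$ kills the coefficient of $z^\delta$.

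A stable map lies in $D$ exactly when it has a base point or another marking over $\infty$. Outside $D$, the coefficient of $z^\delta$ represents $\ev_0$. Therefore $A$ has support $\wb H$. It is semiample, and it is $p$-big because $(\Phi,p)$ is injective on $Z^o$. For $n=2$ this use of the quasimap space is due to \cite{bcmp:pos,yang}.

\begin{prop}\label{P:criterion}
If $H^0(Z,K_Z+H)=0$, then $N_{u_1,\dots,u_n}^{w,d}=0$.
\end{prop}

\begin{proof}
The stack $Z$ is the base change of $\wt X(w)\times\prod\wt Y(u_a)\to X^{n+1}$ along the map $(\ev_0,b_1^{-1}\ev_1,\dots,b_n^{-1}\ev_n):M\times U^n\to X^{n+1}$. All four spaces are smooth and $Z$ has the expected dimension, so the square is Tor-independent. By Prop.~\ref{P:product}, $N_{u_1,\dots,u_n}^{w,d}$ is the restriction of the class of $Rp_*\cO(-H)$ to $1\in U^n$. Since $U^n$ is affine, the hypothesis and Lemma \ref{L:KV}(a) give $Rp_*\cO(K_Z+H)=0$. By Grothendieck duality, $Rp_*\cO(-H)=0$.
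\end{proof}

\subsection{Hecke modifications}
By Prop.~\ref{P:criterion} and Lemma \ref{L:KV}(b), Thm.~\ref{T:vanishing} follows from the next statement.

\begin{prop}\label{P:lines}
Suppose that no pair $(\wt d,v)$ satisfies (\ref{E:ineq}). Then every point of $Z^o$ lies on a nonconstant curve $\A^1\to\wb Z\setminus\wb H$ contained in a fibre of $p$.
\end{prop}

\begin{proof}
We deform the map $f$, keeping all $z_a$ and $b_a$ fixed. Replace $G$ by its adjoint group, so that each $\nu_a=\nu(u_a)$ is a cocharacter. It is central in the Levi subgroup of $P$.

\emph{Step 1: removing the conditions at $z_2,\dots,z_n$.} For $a\ge2$, write $f=g_aP$ near $z_a$, with $g_a$ a regular $G$-valued function. Let $\cE$ be the $G$-bundle which is trivial away from $z_2,\dots,z_n$ and has the frame $g_a\cdot(z-z_a)^{-\nu_a}$ near $z_a$. Sections of $\cE/P$ correspond to maps $\P^1\to X$, by restriction to the complement of these points. Let $h$ be the section corresponding to $f$. In the frame at $z_a$ it is the constant $1.P$.

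A section whose value at $z_a$ lies in $B^-P/P$ is locally $\prod_\beta x_{-\beta}(c_\beta)P$, where $\beta\in R^+\setminus R^+_P$ and the $c_\beta$ are regular functions. The corresponding map is
\begin{equation}\label{E:hecke}
g_a\prod_\beta x_{-\beta}\bigl((z-z_a)^{(\beta,\nu_a)}c_\beta\bigr)P .
\end{equation}
Let $P_a\supset P$ be the parabolic subgroup whose simple roots are the non-descents of $u_a$. The value of (\ref{E:hecke}) at $z_a$ has the same image in $G/P_a$ as $f(z_a)$. Since $Y(u_a)$ is a union of fibres of $X\to G/P_a$, this value lies in $b_aY(u_a)$. So a family of sections through $h$ gives, near $h$, a regular family of maps through $f$. These maps have degree $d$ and satisfy the conditions at $z_2,\dots,z_n$.

A $P$-bundle on $\P^1$ has a degree in the cocharacter lattice modulo $\Z\Delta_P^\vee$. We normalize it so that a $T$-bundle of degree $\lambda$ induces on $\mathfrak g_{-\beta}$ a line bundle of degree $(\beta,\lambda)$. The $P$-bundle defined by $f$ has degree $d$. By (\ref{E:hecke}), the one defined by $h$ has degree $d-\sum_{a\ge2}\nu_a$.

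\emph{Step 2: a normal form.} The fibres of $\cE$ at $0$ and $\infty$ carry the Borel subgroups $b_1B^-b_1^{-1}$ and $B$. By Grothendieck's theorem \cite{grothendieck}, $\cE$ is defined by a cocharacter of $T$. Its automorphisms include the Levi subgroup centralizing this cocharacter. They also include the root subgroups of positive degree, with arbitrary values at $0$ and at $\infty$. By the Bruhat decomposition, an automorphism therefore moves both Borel subgroups to ones containing $T$.

Hence, in suitable trivializations, $h$ is a pair of maps $h_0,h_\infty:\A^1\to X$ with
\begin{equation}\label{E:birkhoff}
h_0(z)=z^\kappa\dot x\,h_\infty(1/z),\qquad h_0(0)\in Y(u_1)^o,\qquad h_\infty(0)\in X(w)^o .
\end{equation}
Here $\kappa$ is a cocharacter of $T$ and $\dot x$ represents some $x\in W$. We look for a nonconstant family $h^s$ of solutions of (\ref{E:birkhoff}) through $h$, with $s$ in an open subset of $\A^1$. We also require that $h^s_\infty(y)$ be regular along the whole line $\A^1_s\times\{y=0\}$, with values there in $X(w)^o$.

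\emph{Step 3: construction of the family.} Suppose first that $h_\infty$ is not the constant $wP$. Let $\rho^\vee$ be the sum of the fundamental coweights, take $m$ larger than the height of every root, and set
\[ h^s_\infty(y)=\rho^\vee(s)\,h_\infty(s^my),\qquad s\neq0. \]
Then $h_0^s(z)$ is a $T$-translate of $h_0(z/s^m)$, so (\ref{E:birkhoff}) holds. In the chart $wB^-P/P$, the map $h_\infty$ has root coordinates $c_\gamma(y)$ which are regular at $0$, and $c_\gamma(0)=0$ for $\gamma<0$. The coordinates of $h^s_\infty$ are $s^{\hgt\gamma}c_\gamma(s^my)$. They are regular along $y=0$ and vanish at $s=0$. So the family has the required regularity, and it is nonconstant.

Suppose now that $h_\infty\equiv wP$. Then $v=xw$ lies in $u_1W_P$, and the $P$-bundle defined by $h$ is induced from a $T$-bundle of degree $\lambda=-v^{-1}\kappa$. By Step 1, $\wt d=\lambda+\sum_{a\ge2}\nu_a$ is a lift of $d$. By hypothesis (\ref{E:ineq}) fails for some $\beta$. With $j=1-\iota_w(\beta)$, this says that $(\beta,\lambda)-j\ge\iota_v(\beta)$. Then
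\[ h_\infty^s(y)=\dot w\,x_{-\beta}(sy^j)P,\qquad h_0^s(z)=\dot x\dot w\,x_{-\beta}\bigl(sz^{(\beta,\lambda)-j}\bigr)P \]
is a family as required.

\emph{Step 4: conclusion.} The corresponding maps $f^s$ give a nonconstant rational map from $\A^1$ to a fibre of $p$, passing through the given point. It extends to a morphism $\A^1\to\wb Z$. Write $f^s(z)$ as a vector of polynomials in $s$ and $z$ without common factor; this vector computes $\Phi$ along the curve. The family is regular along $z=\infty$, with values in $X(w)^o$. Hence $\theta$ is nonzero on the coefficient of $z^\delta$ for every $s$, and the curve avoids $A$.
\end{proof}

\section{Chains of degrees}\label{s:chains}
From now on $G$ is simply laced, $(\alpha_i,\alpha_i)=2$, and $X=G/B$. This section constructs the numerical data which will define our differential form. For $x\in\mathbb R\Delta$, put $x(i)=(x,\alpha_i)$ and $Q(x)=(x,x)/2$. Write $x\preceq y$ if $x(i)\le y(i)$ for all $i$. Define
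\[ \psi_x(e)=(x,e)-Q(e),\qquad \phi(x)=\max_{e\in\N\Delta}\psi_x(e),\qquad \phi_d(x)=\max_{e\in\N\Delta,\ e\le d}\psi_x(e). \]
Both $\phi$ and $\phi_d$ are weakly increasing for $\preceq$.

\begin{defn}\label{D:chain}
A \emph{chain of length $n$} for $d$ consists of weights $\lambda_1,\dots,\lambda_n\preceq\rho$ and degrees $e_2\le\dots\le e_n=d$ with the following properties, where $\kappa_j=\lambda_1+\dots+\lambda_j-\rho$:
\begin{enumerate}
\item $\psi_{\kappa_j}(e_j)=\phi(\kappa_j)$ for $2\le j\le n$;
\item $\phi(\kappa_j)-\phi(\kappa_{j-1})>\sum_{a<j}\phi_{e_j}(\lambda_a+\lambda_j-\rho)$ for $3\le j\le n$.
\end{enumerate}
\end{defn}

\begin{thm}\label{T:chain}
Let $d$ be a degree and $\mu$ a minuscule weight. Let $n\ge2$ be the least integer with $d-\mu\preceq(n-1)\rho$. Then $d$ has a chain of length $n$.
\end{thm}

We need two lemmas. Part (b) of the first one is an instance of Topkis' monotonicity theorem \cite{topkis}.

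\begin{lemma}\label{L:basic}
(a) If $(\mu,\beta)\le1$ for all $\beta\in R^+$, then $(\mu,\gamma)\le Q(\gamma)$ for all $\gamma\in\N\Delta$. If $\mu$ is minuscule, this holds for all $\gamma\in\Z\Delta$.

(b) On $\N\Delta$, and on each set $\{0\le e\le d\}$, the function $\psi_x$ has a least maximizer. If $x\preceq y$, then the least maximizer of $\psi_x$ is $\le$ every maximizer of $\psi_y$.
\end{lemma}

\begin{proof}
(a) Write $\gamma$ as a sum of $m$ positive roots, respectively roots, with $m$ minimal. No two summands have negative inner product, since their sum would be a root or zero. Hence $Q(\gamma)\ge m\ge(\mu,\gamma)$.

(b) Let $\wedge$ and $\vee$ denote the minimum and maximum of the coefficients of the simple roots. The vectors $e-e\wedge e'$ and $e'-e\wedge e'$ have disjoint supports, so their inner product is at most $0$. For $x\preceq y$ this gives
\[ \psi_x(e\wedge e')+\psi_y(e\vee e')\ge\psi_x(e)+\psi_y(e'). \]
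Thus if $e$ maximizes $\psi_x$ and $e'$ maximizes $\psi_y$, then $e\wedge e'$ maximizes $\psi_x$. Both claims follow.
\end{proof}

For a set $I$ of nodes, put $\omega_I=\sum_{i\in I}\omega_i$.

\begin{lemma}\label{L:step}
Let $\kappa$ be a weight with $m=\max_i\kappa(i)\ge2$, and let $d$ maximize $\psi_\kappa$ on $\N\Delta$. Put $J=\{i:\kappa(i)=m\}$ and $I=\{i:\kappa(i)<0\}$. There is a weight $\lambda$ such that:

(a) $\lambda(i)=\omega_J(i)$ for $i\notin I$, and $\kappa(i)<\lambda(i)\le0$ for $i\in I$;

(b) the least maximizer of $\psi_{\kappa-\lambda}$ on $\N\Delta$ is $\le d$;

(c) $\phi(\kappa)-\phi(\kappa-\lambda)>m\,\phi_d(\lambda-\omega_I)$.
\end{lemma}

\begin{proof}
Let $l_i=\lfloor\kappa(i)/m\rfloor$, and let $x$ be the shortest real vector with $x(i)\ge l_i$ for all $i$. It is nonzero because $J\ne\emptyset$. By the Lagrange conditions, $x=\sum c_i\alpha_i$ with $c_i\ge0$, and $x(i)=l_i$ whenever $c_i>0$. If $c_i=0$, then $x(i)\le0$. Therefore $x(i)=l_i=\omega_J(i)$ for $i\notin I$, while $\kappa(i)\le l_i\le x(i)\le0$ for $i\in I$.

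Define a weight $y_0$ by $y_0(i)=x(i)$ for $i\notin I$ and $y_0(i)=\min(\lfloor x(i)\rfloor,-1)$ for $i\in I$. Then $y_0\preceq x\preceq y_0+\omega_I$. Choose a weight $y$ which is maximal for $\preceq$ subject to
\[ y_0\preceq y\preceq\omega_J-\omega_I,\qquad\phi_d(y)=\phi_d(y_0), \]
and set $\lambda=y+\omega_I$. Then (a) holds, and $x\preceq\lambda$.

We prove (b). Let $g$ be the least maximizer of $\psi_\lambda$ on $\{0\le e\le d\}$. Suppose that $\lambda(i)<0$. Maximality of $y$ gives $\phi_d(y+\omega_i)>\phi_d(y)$, so every maximizer of $\psi_{y+\omega_i}$ on this set involves $\alpha_i$. Since $y+\omega_i\preceq\lambda$, Lemma \ref{L:basic}(b) shows that $g$ involves $\alpha_i$.

Consequently, if $g$ does not involve $\alpha_i$, then $g(i)\le0\le\lambda(i)$. If it does, then
\[ 0<\psi_\lambda(g)-\psi_\lambda(g-\alpha_i)=\lambda(i)-g(i)+1. \]
Hence $g\preceq\lambda$. The function $\psi_{\kappa-g}(e)=\psi_\kappa(e+g)-\psi_\kappa(g)$ is maximized on $\N\Delta$ at $d-g$. As $\kappa-\lambda\preceq\kappa-g$, Lemma \ref{L:basic}(b) gives (b).

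We turn to (c). Since $\psi_x(e)=Q(x)-Q(x-e)$, we have
\begin{equation}\label{E:loss}
\phi_d(\lambda-\omega_I)=\phi_d(y_0)\le\phi(x)\le Q(x),
\end{equation}
and the last inequality is strict unless $x\in\N\Delta$. Also $\phi(\kappa-\lambda)\le\phi(\kappa-x)$. Let $e$ be a maximizer of $\psi_{\kappa-x}$ on $\N\Delta$ of largest height.

If $x\in\N\Delta$, we use $(\kappa,x)\ge m\sum c_il_i=2mQ(x)$ to obtain
\[ \phi(\kappa)-\phi(\kappa-x)\ge\psi_\kappa(e+x)-\psi_{\kappa-x}(e)=\psi_\kappa(x)\ge(2m-1)Q(x)>mQ(x). \]
Suppose that $x\notin\N\Delta$. If $c_i>0$, then $\psi_{\kappa-x}(e+\alpha_i)-\psi_{\kappa-x}(e)=\kappa(i)-l_i-e(i)-1$ is a negative integer, so $e(i)\ge(m-1)l_i$. Hence
\[ \phi(\kappa)-\phi(\kappa-x)\ge\psi_\kappa(e)-\psi_{\kappa-x}(e)=(x,e)\ge2(m-1)Q(x)\ge mQ(x). \]
In both cases (c) follows from (\ref{E:loss}).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{T:chain}]
Set $\kappa_n=d-\mu$ and $e_n=d$. For $\gamma\in\Z\Delta$ we have $\psi_{\kappa_n}(d-\gamma)-\psi_{\kappa_n}(d)=(\mu,\gamma)-Q(\gamma)\le0$, so $d$ maximizes $\psi_{\kappa_n}$.

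For $j=n,\dots,3$, apply Lemma \ref{L:step} to $(\kappa_j,e_j)$, where $m=j-1$. Let $\lambda_j$ be the resulting weight, let $\kappa_{j-1}=\kappa_j-\lambda_j$, and let $e_{j-1}$ be the least maximizer of $\psi_{\kappa_{j-1}}$. By (a), each step lowers $m$ by one and preserves the set $I$. Finally set $\lambda_2=\kappa_2+\omega_I$ and $\lambda_1=\rho-\omega_I$.

Every $\lambda_a$ is $\preceq\rho-\omega_I$, so $\lambda_a+\lambda_j-\rho\preceq\lambda_j-\omega_I$. Condition (2) now follows from (c).
\end{proof}

\section{Logarithmic forms on spaces of stable maps}\label{s:forms}
Let $F=\ev_0^{-1}(1.B)\subset\Mb_{0,n+1}(X,d)$. We keep the notation $D_{S,e}$ and $D$ for the restrictions to $F$. Let $L_\lambda$ be the line bundle on $X$ of degree $(\lambda,e)$ on curves of class $e$. Thus $L_\rho$ is very ample and $K_X=L_{-2\rho}$. This section is devoted to the following result.

\begin{thm}\label{T:form}
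If $d$ has a chain of length $n$, then $K_F+D+\sum_{a=1}^n\ev_a^*L_\rho$ has a nonzero section.
\end{thm}

Fix a chain. Put $c_2=\phi(\kappa_2)$, and $c_j=\phi(\kappa_j)-\phi(\kappa_{j-1})$ for $j\ge3$. With $\lambda_S=\sum_{a\in S}\lambda_a$, define
\begin{equation}\label{E:k}
k(S,e)=-\psi_{\lambda_S-\rho}(e)-1+\begin{cases}|S|-1&\text{if }1\notin S,\\ \sum_{j\in S\setminus\{1\}}c_j&\text{if }1\in S.\end{cases}
\end{equation}
Since $\lambda_a\preceq\rho$, and by condition (1) of Defn.~\ref{D:chain},
\begin{equation}\label{E:kbounds}
\begin{gathered}
k(S,e)\ge0\quad\text{if }|S|\le1\text{ and }e\ne0;\\
k([j],e)\ge-1\quad\text{and}\quad k([j],e_j)=-1\quad\text{for }2\le j\le n.
\end{gathered}
\end{equation}

\subsection{The canonical class}

\begin{prop}\label{P:canonical}
On $F$ there is a linear equivalence
\[ K_F+\sum_{a=1}^n\ev_a^*L_{\lambda_a}\sim\sum k(S,e)\,D_{S,e}. \]
\end{prop}

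\begin{proof}
Let $\cG_n$ be the stack of $n$-pointed genus $0$ stable maps to $\P^1\times X$ of degree $(1,d)$ which have no marking or vertical component over $\infty$ and take the value $1.B$ there. Let $\zeta_a:\cG_n\to\A^1$ be the position of the $a$-th marking. The boundary divisors $D'_{S,e}$ of $\cG_n$ record the markings and the degree of a vertical component. The pair $([n],d)$ is now allowed, and $D'_{[n],d}\simeq F\times\A^1$. The other $D'_{S,e}$ restrict on it to $D_{S,e}\times\A^1$. We claim that
\begin{gather*}
K_{\cG_n}\sim\sum\bigl(Q(e)+(\rho,e)+|S|-2\bigr)D'_{S,e},\\
\ev_a^*L_\lambda\sim-\sum_{S\ni a}(\lambda,e)D'_{S,e},\qquad 0\sim\sum_{S\supset\{1,j\}}D'_{S,e}\quad(j\ge2).
\end{gather*}

For $n=0$ the first formula is a theorem of Braverman and Finkelberg \cite[\S5]{bf}. They show that, for $G$ simply laced, the zastava space of based quasimaps is Gorenstein with trivial canonical bundle, and that its resolution $\cG_0$ has discrepancies $Q(e)+(\rho,e)-2$. In general, consider the birational map $\cG_n\to\cG_0\times\A^n$. If $e\ne0$, then near a general point of $D'_{S,e}$ we have $\zeta_a=\zeta_*+\tau y_a$ for $a\in S$. Here $\zeta_*$ is the position of the node, $\tau$ smooths it, and $y_a$ is the position on the vertical component. So the Jacobian vanishes to order $|S|$. If $e=0$, the map is generically the blow-up of a diagonal, and the order is $|S|-2$.

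For the second formula we may take $\lambda=\omega_i$. A based quasimap gives a polynomial map from $\A^1$ to the $i$-th fundamental representation, with fixed leading coefficient. Its value at $\zeta_a$ is a section of $\ev_a^*L_{-\omega_i}$ which is invertible off the boundary. At a general point of $D'_{S,e}$, the polynomial has a zero of order $(\omega_i,e)$ at the node. On the universal curve it therefore vanishes to that order along the vertical component, which contains the $a$-th marking exactly when $a\in S$.

The third divisor is that of $\zeta_j-\zeta_1$. Adding it $c_j-1$ times for each $j$ gives
\[ K_{\cG_n}+\sum\ev_a^*L_{\lambda_a}\sim\sum k(S,e)D'_{S,e}. \]
Since $k([n],d)=-1$, the proposition follows by adjunction.
\end{proof}

For each $a$, take a double cover $X_a\to X$ branched along a general divisor in $|L_{2\rho}|$, and let $\wt F=F\times_{X^n}\prod X_a$. We use the same names for boundary divisors and for their preimages. By Bertini's theorem $\wt F$ is smooth with normal crossing boundary, and $K_{\wt F}$ is the pull-back of $K_F+\sum\ev_a^*L_\rho$. The direct image of $K_{\wt F}+D$ on $F$ is the direct sum of the bundles $K_F+D+\sum_{a\in S}\ev_a^*L_\rho$, $S\subset[n]$. So to prove Thm.~\ref{T:form} it suffices to show that
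\begin{equation}\label{E:goal} H^0(\wt F,K_{\wt F}+D)\neq0 .\end{equation}

Multiply the rational section given by Prop.~\ref{P:canonical} by general sections of the globally generated bundles $\ev_a^*L_{\rho-\lambda_a}$. This yields a rational top form $\Omega$ on $\wt F$. Its divisor is $\sum k(S,e)D_{S,e}$ plus an effective divisor containing no boundary stratum.

\subsection{Residues and periods}
For $2\le j\le n$ let
\[ F_j=\wt F\cap D_{[j],e_j}\cap\dots\cap D_{[n-1],e_{n-1}}, \]
so that $F_n=\wt F$. These stacks are smooth, and they are non-empty because the $e_j$ increase. By (\ref{E:kbounds}), $\Omega$ has a simple pole along each divisor in the intersection. Its iterated residue $\Omega_j$ on $F_j$ is nonzero. It has order at least $k(S,e)$ along the traces of the other boundary divisors, and no further poles.

Let $\Sigma\subset F_2$ be the complement of these traces. Its curves have three special points on each component, so $\wt F$ is a scheme near $\Sigma$. Two boundary divisors meet only if their sets of markings are nested or disjoint. Hence $D_{S,e}$ meets $F_2$ only if $|S|\le1$ or $S=[j]$ for some $j$. By (\ref{E:kbounds}), $\Omega_2$ is a nonzero \emph{logarithmic} form on $\Sigma$.

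By (\ref{E:order}), the functions $\tau_j=z_{j-1}/z_j$, $3\le j\le n$, are local equations of the divisors $D_{[j-1],e_{j-1}}$ near $\Sigma$. So $\tau=(\tau_3,\dots,\tau_n)$ is a submersion there, and
\[ \Omega=\Omega'\wedge\frac{dz_3}{z_3}\wedge\dots\wedge\frac{dz_n}{z_n}, \]
where $\Omega'$ is a holomorphic relative form. Let $\gamma$ be a compact cycle in $\Sigma$ of middle dimension, with complex coefficients. It extends to a continuous family of cycles $\gamma_\tau$ in the nearby fibres. The period
\[ \Pi(\tau)=\int_{\gamma_\tau}\Omega' \]
is holomorphic near $\tau=0$.

Let $\Pi_j$ be the restriction of $\Pi$ to $\tau_{j+1}=\dots=\tau_n=0$; up to sign, it is the corresponding period of $\Omega_j$. For $j\ge3$ it is a power series in $z_j^{-1}$, whose coefficients are functions of $z_3,\dots,z_{j-1}$ and whose constant term is $\Pi_{j-1}$. Moreover $\Pi_2=\pm\int_\gamma\Omega_2$. Write $\CT_j$ for the constant term in $z_j$. Condition (2) of Defn.~\ref{D:chain} enters through the next lemma.

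\begin{lemma}\label{L:CT}
Let $3\le j\le n$ and $0\ne h\in\C[z_3,\dots,z_j]$. There are $g\in\C[z_3,\dots,z_j]$ and $0\neq h'\in\C[z_3,\dots,z_{j-1}]$ such that $\CT_j(gh\,\Pi_j)=h'\,\Pi_{j-1}$.
\end{lemma}

\begin{proof}
Put $z=z_j$ and $\Bbbk=\C(z_3,\dots,z_{j-1})$. The coefficients of $\Pi_j$ lie in the $\Bbbk$-vector space of meromorphic germs in $\tau_3,\dots,\tau_{j-1}$. After clearing denominators, it suffices to show that $\Pi_{j-1}$ is in the $\Bbbk$-span of the coefficients of $z^0,z^{-1},z^{-2},\dots$ in $h\Pi_j$.

Suppose it is not. Choose a $\Bbbk$-linear functional which kills these coefficients and sends $\Pi_{j-1}$ to $1$. Applying it to the coefficients of $\Pi_j$ gives a series $f\in\Bbbk[[z^{-1}]]$ with constant term $1$, such that $hf$ is a polynomial. Thus $f\in\Bbbk(z)$ and $f(\infty)=1$. Every operator in $\Bbbk(z)[\partial_z]$ which kills $\Pi_j$ also kills $f$. Define
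\[ \wp=z^{-c_j}\prod_{a<j}(z-z_a)^{m_a},\qquad m_a=\phi_{e_j}(\lambda_a+\lambda_j-\rho). \]
By condition (2) of Defn.~\ref{D:chain}, $\wp$ vanishes at $z=\infty$.

Let $Z$ be the generic fibre of $(z_3,\dots,z_{j-1}):F_j\to(\P^1)^{j-3}$. A boundary divisor $D_{S,e}$ meets $Z$ only if $|S\cap[j-1]|\le1$ or $S\supset[j-1]$. So the possibilities are $|S|\le1$; or $S=\{a,j\}$ with $a<j$ and $e\le e_j$; or $S=[i]$ with $i\ge j-1$. Those with $S=[j-1]$ lie over $z=\infty$.

Let $H$ be the sum of the traces on $Z$ of the divisors with $S=[i]$, $i\ge j$, other than those defining $F_j$. At a general point of any stratum of $(Z,H)$, the markings $p_1,\dots,p_j$ lie on one component, and $p_j$ can be moved on it. Hence $z$ is dominant on every stratum.

By (\ref{E:order}) and (\ref{E:k}), the order of $z\wp\,\Omega_j$ along $D_{\{a,j\},e}$ is at least
\[ m_a-\psi_{\lambda_a+\lambda_j-\rho}(e)\ge0 ; \]
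this holds both for $a=1$ and for $a>1$. Together with (\ref{E:kbounds}), this shows that $z\wp\,\Omega_j$ defines a section $\eta$ of $K_Z+H$ over $\A^1$. The function $\wp\,\Pi_j$ is a period of $\eta/dz$. So every operator which kills $[\eta/dz]$ kills $\wp\,\Pi_j$, and hence also $\wp f$. By Lemma \ref{L:period}, $\wp f$ is a polynomial. But it is nonzero and vanishes at $\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{T:form}]
We prove (\ref{E:goal}). Put $\mathcal U=\wt F\setminus D$ and $s=\dim\mathcal U$. The iterated residue
\[ \operatorname{Res}:H^s(\mathcal U;\C)\to H^{s-n+2}(\Sigma;\C) \]
is a morphism of mixed Hodge structures of type $(2-n,2-n)$. Up to a scalar, its transpose sends $\gamma$ to the tube $\wt\gamma$ swept out by the cycles $\gamma_\tau$ with $|\tau_3|=\dots=|\tau_n|=\epsilon$.

We claim that $\wt\gamma\neq0$ in $H_s(\mathcal U;\C)$ whenever $\int_\gamma\Omega_2\ne0$. The functions $z_a$ are regular on $\mathcal U$. By (\ref{E:kbounds}), the poles of $\Omega$ on $\mathcal U$ lie on divisors $D_{S,e}$ with $|S|\ge2$. So $h_n\Omega$ is regular on $\mathcal U$ for some power $h_n$ of $\prod_{a<b}(z_a-z_b)$. Applying Lemma \ref{L:CT} for $j=n,\dots,3$, we find polynomials $g_j$ and $h_{j-1}\ne0$ with
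\[ \CT_j(g_jh_j\Pi_j)=h_{j-1}\Pi_{j-1}, \]
where $h_2$ is a constant. The form $g_3\cdots g_nh_n\Omega$ is regular on $\mathcal U$, and it is closed because it has top degree. Its integral over $\wt\gamma$ is
\[ \pm(2\pi i)^{n-2}\CT_3\cdots\CT_n(g_3\cdots g_nh_n\Pi)=\pm(2\pi i)^{n-2}h_2\int_\gamma\Omega_2\neq0 . \]
This proves the claim. By duality, $[\Omega_2]$ is in the image of $\operatorname{Res}$.

We finish with two results of Deligne \cite[2.3.5, 3.2.13]{deligne}. Logarithmic top forms on a smooth variety map isomorphically onto the last step of the Hodge filtration of its middle cohomology. Morphisms of mixed Hodge structures are strict for the Hodge filtration. Hence $[\Omega_2]$ is nonzero, and it is the residue of a class in $H^0(\wt F,K_{\wt F}+D)$.
\end{proof}

\section{Applications to big quantum K-theory}
We now deduce Thm.~\ref{T:main}. For a fixed degree $d$, let
\[ h(n)=\dim H^0\Bigl(F,\ K_F+D+\sum_{a=1}^n\ev_a^*L_{2\rho}\Bigr). \]

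\begin{lemma}\label{L:rank}
(a) The class $\sm_d(K_X,\dots,K_X)$, with $n$ arguments, has rank $(-1)^{\dim F}h(n)$.

(b) If $d\ne0$ and $h(n)>0$, then $h(n+1)>0$.
\end{lemma}

\begin{proof}
(a) The rank is $\chi(F,-D-\sum\ev_a^*L_{2\rho})$. The construction of \S\ref{s:vanishing}, with $w=id$, gives a nef and big divisor on $F$ with support $D$. Apply Serre duality and Lemma \ref{L:KV}(a).

(b) The map $\pi$ forgetting $p_{n+1}$ is the universal curve over $F$. Recall that $\cO(D)$ is the cotangent line at $p_0$. So the line bundle defining $h(n+1)$ is the pull-back of the one defining $h(n)$, tensored with $K_\pi(p_0)\otimes\ev_{n+1}^*L_{2\rho}$. The differential $\ev_{n+1}^*\Omega^1_X\to K_\pi$ is nonzero because $d\ne0$, and $\Omega_X^1\otimes L_{2\rho}$ is globally generated. Hence the extra factor has a nonzero section.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{T:main}]
We begin with (b). By Thm.~\ref{T:chain}, $d$ has a chain of some length $n'\le n$. Thm.~\ref{T:form} gives $h(n')>0$, so $\sm_d(K_X,\dots,K_X)$ with $n$ arguments has nonzero rank, by Lemma \ref{L:rank}. Expanding $K_X$ in Schubert classes shows that some non-equivariant constant $N_{u_1,\dots,u_n}^{w,d}$ is nonzero.

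For (a), the inequalities are necessary by Thm.~\ref{T:vanishing}. Assume that they hold, and represent the weight $d-(n-1)\rho$ by $(a_1,\dots,a_{r+1})\in\Z^{r+1}$. Then $a_i-a_j\le1$ for $i<j$. Put $b_i=\min_{j\ge i}a_j$. The vector $\mu=(a_i-b_i)_i$ has entries $0$ and $1$, so it is minuscule. The weight $(n-1)\rho+\mu-d=(-b_i)_i$ is dominant, and (b) applies.

Part (c) follows from (b) with $\mu=0$, and from (\ref{E:polytope}) for simple $\beta$.

For (d), the degree $d_n=(n-1)\rho+\varpi$ occurs by (b). Let $d$ be any degree occurring with $n$ inputs. Write $d-d_n=\gamma-\gamma'$,  where $\gamma,\gamma'\in\N\Delta$ have disjoint supports. By (\ref{E:polytope}) and Lemma \ref{L:basic}(a),
\[ Q(\gamma)\ge(d-(n-1)\rho,\gamma)=(\varpi+\gamma-\gamma',\gamma)\ge2Q(\gamma). \]
So $\gamma=0$, and $d\le d_n$.
\end{proof}

\begin{remark}\label{R:conic}
For general $P$, the inequalities of Thm.~\ref{T:vanishing} do not characterize the degrees which occur. Take $X=\P^2$, $d=2$ and $n=3$. Summing (\ref{E:ineq}) over $\beta$ gives $6+\ell(w)\le\ell(u_1)+4$. By symmetry, only $w=id$ with three point classes as inputs remains, and this case does satisfy (\ref{E:ineq}). A general fibre of $p$ is then the pencil of conics through four points, which meets $D$ in a single point. By Lemma \ref{L:KV}(b) and Prop.~\ref{P:criterion}, the structure constant is zero.
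\end{remark}

\begin{remark}\label{R:open}
We expect that Thm.~\ref{T:main}(a) holds for all simply laced $G$, but we have not proved this. The cases left open are those in types $D$ and $E$ where (\ref{E:polytope}) holds and no minuscule weight $\mu$ satisfies $d-(n-1)\rho\preceq\mu$. All of them have $\max_i(\alpha_i,d)=n$. An example is $d=(n-1)\rho-\alpha$ in type $D_4$, with $\alpha$ the central simple root. For groups which are not simply laced we claim only Thm.~\ref{T:vanishing}.
\end{remark}

\section{Appendix}
For $\SL_{r+1}/B$, write $d=\sum d_i\alpha_i^\vee$ and $d_0=d_{r+1}=0$. By Thm.~\ref{T:main}(a), a degree $d\ne0$ occurs with $n$ inputs if and only if
\[ (d_i-d_{i-1})-(d_j-d_{j-1})\le(n-1)(j-i)+1\qquad\text{for all }1\le i<j\le r+1 . \]
The table gives the least such $n$ for $\SL_3/B$.
\[
\begin{array}{c|ccccc}
d_2\backslash d_1&0&1&2&3&4\\ \hline
0&-&2&4&6&8\\
1&2&2&3&5&7\\
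2&4&3&3&4&6\\
3&6&5&4&4&5\\
4&8&7&6&5&5
\end{array}
\]

\end{document}
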